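\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\C}{\mathbf C}
\newcommand{\sS}{\mathscr S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbf S}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\wpr}{\mathbin{\#}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the inverse to globally elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b$ be the symbol, in any $t$-quantization, of the inverse to a
globally elliptic operator with polynomial coefficients, such as a harmonic
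or anharmonic oscillator. We prove matching upper and lower bounds of Gevrey
and Gelfand-Shilov type for all derivatives of $b$. The upper bounds come from
a global quasi-analytic calculus, which we show to be closed under inversion
of elliptic operators. For the harmonic oscillator we settle a conjecture of
Cappiello, Rodino and Toft, and find the best constant in their estimate.

The proofs combine parametrices which depend on the order of
differentiation, commutator identities and growth properties of entire
functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

The harmonic oscillator $H=-\Delta+|x|^2$ on $\R^d$ is the simplest globally
elliptic operator, and its inverse is a pseudo-differential operator of Shubin
type. Cappiello, Rodino and Toft \cite{CRT} proved that the Weyl symbol
$b_d$ of $H^{-1}$ satisfies
\begin{equation}\label{CRTest}
|\partial^\alpha b_d(X)|\le C^{|\alpha|+1}\alpha!^{(1+s)/2}
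\eabs X^{-2-s|\alpha|},\qquad 0\le s\le1,
\end{equation}
where $X=(x,\xi)\in\R^{2d}$. For the $t$-symbol of $H^{-1}$, $t\ne1/2$, they
obtained the exponent $(1+3s)/2$ in place of $(1+s)/2$, and conjectured that
it can be lowered when $s>0$. They also raised the question of sharp
estimates, and pointed out that no global calculus with factorial bounds of
this kind was available.

Derezi\'nski and Karczmarczyk \cite{DK} later computed the Weyl symbol of the
resolvent of $H$ and gave explicit bounds which imply \eqref{CRTest}.
Thangavelu \cite{Th} found a short proof of \eqref{CRTest} and extended it to
$H^{-r}$, $0<r\le1$. Both papers rest on Mehler's formula, and are therefore
tied to $H$. For a general elliptic operator, the classical results on
spectral invariance \cite{Be,BC} do not control the dependence on $\alpha$.
The quasi-analytic calculi in \cite{CT,ACT} involve no gain of decay under
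differentiation, and the parametrices in \cite{CPP} are built in
non-quasi-analytic classes.

Our aim is to show that \eqref{CRTest} is a consequence of ellipticity alone,
and that it is always optimal. In order to include anharmonic oscillators, we
fix
\begin{equation}\label{omega}
\omega\in(0,1)^{2d}\quad\text{such that}\quad \omega_j+\omega_{j+d}=1,
\quad j=1,\dots,d,
\end{equation}
and set
$$
\Lambda(X)=1+\sum_{j=1}^{2d}|X_j|^{1/\omega_j},\qquad
[\alpha]_s=\prod_{j=1}^{2d}\alpha_j!^{\,1-(1-s)\omega_j}.
$$
In the isotropic case, where all $\omega_j=1/2$, we have
$\Lambda(X)=\eabs X^2$ and $[\alpha]_s=\alpha!^{(1+s)/2}$. Let $m>0$, and
consider an invertible differential operator whose symbol satisfies
\begin{equation}\label{poly}
p(X)=\sum_{\omega\cdot\beta\le m}p_\beta X^\beta,\qquad
|p(X)|\ge c\Lambda(X)^m\quad\text{for large }|X|.
\end{equation}
The coefficients may be complex. An example is $(-\Delta)^l+|x|^{2k}$, with
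$\omega_1=\dots=\omega_d=l/(k+l)$ and $m=2kl/(k+l)$. We prove that for every
$t\in\R$, the $t$-symbol $b$ of the inverse satisfies
\begin{equation}\label{main}
c^{|\alpha|+1}[\alpha]_s\le
\sup_X\Lambda(X)^{m+s\,\omega\cdot\alpha}|\partial^\alpha b(X)|
\le C^{|\alpha|+1}[\alpha]_s
\end{equation}
for all $\alpha\in\N^{2d}$ and $s\in[0,1]$, with positive constants $c$ and
$C$. The supremum is infinite when $s>1$ and $\alpha\neq0$
(Theorem \ref{thmlower}). In particular, the conjecture in \cite{CRT} is true,
and the optimal exponent for $H^{-1}$ is $(1+s)/2$ for every $t$.

The upper bound is not restricted to differential operators. In Section
\ref{sec1} we show that the symbols obeying such bounds, with an arbitrary
polynomially moderate weight in place of $\Lambda^{-m}$, form a calculus which
is independent of the quantization. In Section \ref{sec2} we prove that the
inverse of an invertible operator in this calculus has the reciprocal weight
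if and only if the operator is elliptic (Theorem \ref{thmupper}). Resolvents
and complex powers are covered as well. The bound for $s=0$ would not be enough
for such a result: it holds for $2+\cos x_1$, whose inverse is not entire.

The main obstacle is that the symbols are entire, so that the calculus
contains no cut-off functions. We estimate the derivatives of order $n$ by
means of a parametrix which depends on $n$ and vanishes where
$\Lambda\le n$. It is made from two classical tools of local analytic
theory, the formal symbols of Boutet de Monvel and Kr\'ee \cite{BK} and
Ehrenpreis' cut-off sequences (cf. \cite[Section 1.4]{Ho} and
\cite[Chapter V]{Tr}). Applying it on both sides of the inverse leaves an
error which is concentrated where $\Lambda=O(n)$. There the identification of
derivatives with commutators, as in \cite{Be}, gives the right bound.

The lower bound in \eqref{main} is proved in Section \ref{sec3}. Finally, in
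Section \ref{sec4} we return to $H$, and show that the infimum of the
constants which can replace $C$ in the factor $C^{|\alpha|}$ of
\eqref{CRTest} is
$$
\sqrt2\,(2ds)^{s/2}.
$$
For the other operators and quantizations we do not determine the best
constants in \eqref{main}.

\section{Preliminaries}\label{sec1}

In this section we recall some facts on pseudo-differential operators,
introduce the symbol classes and establish their calculus.

Let $j'=j\pm d$ be the index of the variable conjugate to $X_j$. For a vector
or multi-index $\beta$ we define $\beta'$ by $\beta'_j=\beta_{j'}$. Then
\eqref{omega} gives
\begin{equation}\label{dual}
\omega\cdot\beta'=\omega'\cdot\beta=|\beta|-\omega\cdot\beta .
\end{equation}
We write $\omega_0=\min\omega_j$ and
$\delta_\lambda X=(\lambda^{\omega_j}X_j)_{j=1}^{2d}$, and we often use
\begin{equation}\label{fact}
\sum_{\beta\in\N^{2d}}\frac{n^{|\beta|}}{\beta!}=e^{2dn}.
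\end{equation}

For $t\in\R$, the formula
$$
\op_t(a)f(x)=(2\pi)^{-d}\iint e^{i\langle x-y,\xi\rangle}
a((1-t)x+ty,\xi)f(y)\,dyd\xi
$$
gives a bijection from $\sS'(\R^{2d})$ to the continuous operators from
$\sS(\R^d)$ to $\sS'(\R^d)$. We call $a$ the $t$-symbol of $\op_t(a)$, and set
$\op^w=\op_{1/2}$. Then
$$
\op_t(a)=\op^w(T_{t-1/2}a),\qquad T_\theta=e^{i\theta\langle D_\xi,D_x\rangle}.
$$

Let $\cT$ be the set of smooth functions $f$ for which there is an $\ell$ such
that all derivatives of $f$ are $O(\eabs X^\ell)$. The following facts are
standard (cf. \cite[Chapter 4]{Zw}). Operators with symbols in $\cT$ are
continuous on $\sS$ and on $\sS'$. Hence the Weyl product, given by
$\op^w(f\wpr g)=\op^w(f)\op^w(g)$, is defined when one factor is in $\cT$ and
the other is in $\sS'$. If $f,g\in\cT$, then $f\wpr g=f\wpr_1g\in\cT$, where
$$
(f\wpr_\theta g)(X)=
e^{\frac{i\theta}2(\langle D_\xi,D_y\rangle-\langle D_x,D_\eta\rangle)}
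f(x,\xi)g(y,\eta)\big|_{(y,\eta)=(x,\xi)}.
$$
Taylor's formula in $\theta$ gives
\begin{equation}\label{taylor}
f\wpr g-\sum_{l<N}\{f,g\}_l
=N\int_0^1(1-\theta)^{N-1}\sum_{|\beta|=N}\frac{c_\beta}{\beta!}\,
\partial^\beta f\wpr_\theta\partial^{\beta'}g\,d\theta,
\end{equation}
where $c_0=1$, $|c_\beta|=2^{-|\beta|}$ and
$$
\{f,g\}_l=\sum_{|\beta|=l}\frac{c_\beta}{\beta!}\,
\partial^\beta f\,\partial^{\beta'}g .
$$
The Hilbert-Schmidt norm of $\op^w(f)$ is $(2\pi)^{-d/2}\|f\|_{L^2}$, and the
Weyl symbol of a trace class operator is continuous and bounded by $2^d$ times
the trace norm. Consequently, if $f,g\in L^2$ and $U$ is bounded on
$L^2(\R^d)$, then
\begin{equation}\label{trace}
\op^w(v)=\op^w(f)\,U\op^w(g)\quad\Longrightarrow\quad
\|v\|_{L^\infty}\le\|f\|_{L^2}\|U\|\,\|g\|_{L^2}.
\end{equation}

Next we define the symbol classes. A \emph{weight} is a positive function $M$
on $\R^{2d}$ such that
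\begin{equation}\label{weight}
M(X+Y)\le C_0M(X)\eabs Y^{N_0}
\end{equation}
for some $C_0,N_0\ge0$. Products and quotients of weights are weights, and so
is $\Lambda^m$ for every real $m$. We let $\cA(M)$ be the set of smooth
functions $a$ such that, for some $C$,
\begin{equation}\label{class}
|\partial^\alpha a(X)|\le C^{|\alpha|+1}[\alpha]_s\,
\Lambda(X)^{-s\,\omega\cdot\alpha}M(X),\qquad \alpha\in\N^{2d},\ s\in[0,1].
\end{equation}
We call $a\in\cA(M)$ \emph{elliptic} if there are $c>0$ and $R\ge1$ such that
\begin{equation}\label{ell}
|a(X)|\ge cM(X)\quad\text{when}\quad\Lambda(X)>R.
\end{equation}
The polynomial \eqref{poly} is an elliptic element of $\cA(\Lambda^m)$.

We shall embed $\cA(M)$ in a class of sequences of symbols, in which there is
room for cut-off functions. For integers $n\ge1$, let
$$
\rho_n(X)=1+\Lambda(X)/n.
$$
For $\kappa\in\N$, let $\bS_\kappa(M)$ consist of all sequences
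$(f_n)_{n\ge1}$ of smooth functions with the following property: for every
integer $L\ge 1$ there is a constant $C$ such that
\begin{equation}\label{seq}
|\partial^\alpha f_n|\le C^n\,n^{\omega'\cdot\alpha}
\rho_n^{-\kappa n-\omega\cdot\alpha}M,\qquad n\ge1,\quad|\alpha|\le Ln .
\end{equation}
Each $f_n$ then belongs to $\cT$. Throughout, $C$ may change from line to line
and may depend on $L$ and $\kappa$, but never on $n$, $X$ or the
multi-indices. Powers of $n$ with a fixed exponent are absorbed in $C^n$.

\begin{lemma}\label{lemconst}
If $a\in\cA(M)$, then the constant sequence $f_n=a$ belongs to $\bS_0(M)$.
Conversely, if $f_n=a$ satisfies \eqref{seq} for $\kappa=0$ and $L=1$, then
$a\in\cA(M)$.
\end{lemma}

\begin{proof}
If $|\alpha|\le Ln$, then $\alpha_j!\le(Ln)^{\alpha_j}$ and
$n^{\alpha_j}\le e^n\alpha_j!$. Hence
\begin{equation}\label{compare}
C^{-n}[\alpha]_s\le n^{\omega'\cdot\alpha+s\,\omega\cdot\alpha}
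\le C^n[\alpha]_s,\qquad 0\le s\le1.
\end{equation}
For the first assertion we use \eqref{class} with $s=0$ where $\Lambda\le n$,
and with $s=1$ elsewhere. For the second one we take $n=\max(1,|\alpha|)$ and
use $\rho_n\ge(\Lambda/n)^s$.
\end{proof}

\begin{lemma}\label{lemosc}
Let $L_0\in\N$ and $\theta_0>0$. There are constants $C$ and $L_1$ such that
$$
|T_\theta F(X)|\le C^n\sup_{V\in\R^{2d}}\ \max_{|\gamma|\le L_1n}
\eabs V^{-L_0n}\,n^{-\omega'\cdot\gamma}
|(\partial^\gamma F)(X+\delta_nV)|
$$
for all $F\in\cT$, $n\ge1$ and $|\theta|\le\theta_0$.
\end{lemma}

\begin{proof}
We may assume that $\theta\ne0$. Let $V=(v,w)$ and
$G(V)=F(X+|\theta|^{1/2}\delta_nV)$. By \eqref{omega} we have, as an
oscillatory integral,
$$
T_\theta F(X)=\Big(\frac n{2\pi}\Big)^d
\iint e^{\mp in\langle v,w\rangle}G(v,w)\,dvdw .
$$
Let $N=(L_0+d+1)n$. Integration by parts replaces $G$ by
\begin{equation}\label{amplitude}
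\eabs w^{-2N}(1-n^{-2}\Delta_v)^N
\big(\eabs v^{-2N}(1-n^{-2}\Delta_w)^NG\big).
\end{equation}
If $z\in\C^d$ and $|z|\le1/4$, then $|1+\sum(v_j+z_j)^2|\ge\eabs v^2/2$. Hence
Cauchy's inequalities give
$n^{-|\beta|}|\partial^\beta\eabs v^{-2N}|\le C^n\eabs v^{-2N}$ for
$|\beta|\le2N$. Furthermore, $n^{-1}\partial_{V_j}$ acts on $F$ as
$|\theta|^{1/2}n^{-\omega'_j}\partial_j$. It follows that \eqref{amplitude} is
bounded by $C^n\eabs V^{L_0n-2N}$ times the supremum in the statement, with
$L_1=4(L_0+d+1)$. Since $2N-L_0n\ge2d+2$, the result follows by integration.
\end{proof}

\begin{lemma}\label{lemcalc}
Let $(f_n)\in\bS_{\kappa_1}(M_1)$ and $(g_n)\in\bS_{\kappa_2}(M_2)$. Then the
following is true:
\begin{enumerate}
\item $(T_\theta f_n)\in\bS_{\kappa_1}(M_1)$ for every $\theta\in\R$;
\item $(f_n\wpr g_n)\in\bS_{\kappa_1+\kappa_2}(M_1M_2)$;
\item for every integer $\nu\ge1$, the sequence
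$f_n\wpr g_n-\sum_{l<\nu n}\{f_n,g_n\}_l$ belongs to
$\bS_{\kappa_1+\kappa_2+\nu}(M_1M_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From the definition of $\Lambda$ and from \eqref{weight} we get
$$
\Big(\frac{\rho_n(X+\delta_nV)}{\rho_n(X)}\Big)^{\pm1}
\le C\eabs V^{1/\omega_0},\qquad
\frac{M_1(X+\delta_nV)}{M_1(X)}\le C_0n^{N_0}\eabs V^{N_0}.
$$
Fix $L$, and let $L_0\ge(\kappa_1+L)/\omega_0+N_0$. For $|\beta|\le Ln$ and
$|\gamma|\le L_1n$, with any fixed $L_1$, we obtain
$$
n^{-\omega'\cdot\gamma}|(\partial^{\beta+\gamma}f_n)(X+\delta_nV)|
\le C^n\eabs V^{L_0n}\,n^{\omega'\cdot\beta}
\rho_n(X)^{-\kappa_1n-\omega\cdot\beta}M_1(X).
$$
Here we discarded the factor $\rho_n^{-\omega\cdot\gamma}\le1$, so that $L_0$
is independent of $L_1$. Lemma \ref{lemosc} now gives (1).

The exponential in the definition of $\wpr_\theta$ is the operator
$T_{\theta/2}$ on $\R^{4d}$, for the groups of variables $(\xi,-x)$ and
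$(y,\eta)$. The exponents $\omega_j$ attached to these variables satisfy
\eqref{omega}. Hence Lemma \ref{lemosc}, applied to a tensor product, gives in
the same way
\begin{equation}\label{prod}
|\partial^\beta f_n\wpr_\theta\partial^\gamma g_n|\le
C^nn^{\omega'\cdot(\beta+\gamma)}
\rho_n^{-(\kappa_1+\kappa_2)n-\omega\cdot(\beta+\gamma)}M_1M_2
\end{equation}
for $|\beta|,|\gamma|\le Ln$ and $0\le\theta\le1$. Leibniz' rule gives (2).

For (3) we differentiate \eqref{taylor} with $N=\nu n$, and use \eqref{prod}.
By \eqref{dual}, the derivatives $\partial^\beta$ and $\partial^{\beta'}$
together contribute the factor $n^{|\beta|}\rho_n^{-|\beta|}$, where
$|\beta|=\nu n$. The sum over $\beta$ is estimated by \eqref{fact}.
\end{proof}

\begin{prop}\label{propcalc}
Let $a_1\in\cA(M_1)$, $a_2\in\cA(M_2)$ and $\theta\in\R$. Then
$T_\theta a_1\in\cA(M_1)$ and $a_1\wpr a_2\in\cA(M_1M_2)$. Moreover,
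$$
T_\theta a_1-a_1=O(M_1/\Lambda),\qquad
a_1\wpr a_2-a_1a_2=O(M_1M_2/\Lambda).
$$
In particular, the set $\op_t(\cA(M))$ and the notion of ellipticity are
independent of $t$.
\end{prop}

\begin{proof}
The first two assertions follow from Lemmas \ref{lemconst} and \ref{lemcalc}.
The estimate for the product is Lemma \ref{lemcalc}\,(3) with $\nu=n=1$. The
other estimate follows from Lemma \ref{lemosc} with $n=1$, since
$T_\theta a_1-a_1=i\int_0^\theta T_\tau\langle D_\xi,D_x\rangle a_1\,d\tau$
and all derivatives of $\langle D_\xi,D_x\rangle a_1$ are $O(M_1/\Lambda)$.
\end{proof}

\section{Estimates for the inverse of an elliptic operator}\label{sec2}

In this section we prove the upper bounds. An operator $P$ with symbol in
$\cT$ is called \emph{invertible} if there is a continuous operator
$B:\sS\to\sS'$ such that $BP=PB=I$ on $\sS$. This holds if $P$ is bijective on
$\sS$, and also if $P$ has a realization in $L^2$ with bounded inverse.

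\begin{thm}\label{thmupper}
Let $M$ be a weight, $t\in\R$ and $a\in\cA(M)$, and assume that $\op_t(a)$ is
invertible. Then the $t$-symbol of the inverse belongs to $\cA(1/M)$ if and
only if $a$ is elliptic.
\end{thm}

We deduce this from the following regularity result. Since the norms
$\|H^kf\|_{L^2}$ define the topology of $\sS$, every $u\in\sS'(\R^{2d})$
satisfies
\begin{equation}\label{apriori}
\|H^{-k}\op^w(u)H^{-k}\|_{L^2\to L^2}\le AM(0)
\end{equation}
for some $k\in\N$ and $A>0$.

\begin{prop}\label{propreg}
Let $a_1\in\cA(M_1)$ and $a_2\in\cA(M_2)$ be elliptic, and let
$u\in\sS'(\R^{2d})$ be such that
$$
a_1\wpr u\in\cA(M_1M)\quad\text{and}\quad u\wpr a_2\in\cA(MM_2).
$$
Then $u\in\cA(M)$. The constant in \eqref{class} for $u$ depends only on $d$,
$\omega$, the constants \eqref{weight}--\eqref{ell} in the hypotheses, and $k$
and $A$ in \eqref{apriori}.
\end{prop}

The proof requires three lemmas. The first one is a global version of the
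estimate for the formal inverse in \cite{BK}.

\begin{lemma}\label{lemformal}
Let $a\in\cA(M)$ satisfy \eqref{ell}, and define $q_0,q_1,\dots$ on
$\{\Lambda>R\}$ by
\begin{equation}\label{recursion}
q_0a=1,\qquad \sum_{l=0}^k\{q_{k-l},a\}_l=0,\quad k\ge1 .
\end{equation}
Then there is a constant $K$ such that
\begin{equation}\label{formalest}
|\partial^\gamma q_k|\le c^{-1}K^{2k+|\gamma|}(k+|\gamma|)!\,
\Lambda^{-k-\omega\cdot\gamma}M^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The estimate is clear for $(k,\gamma)=(0,0)$. We use induction on $k$ and, for
fixed $k$, on $|\gamma|$. If $(k,\gamma)\ne(0,0)$, then \eqref{recursion} gives
$$
a\,\partial^\gamma q_k=-\sum_{(\beta,\eta)\ne(0,0)}
\frac{c_\beta}{\beta!}\binom\gamma\eta\,
\partial^{\beta+\gamma-\eta}q_{k-|\beta|}\;\partial^{\beta'+\eta}a,
$$
where $|\beta|\le k$ and $\eta\le\gamma$. By \eqref{class} with $s=1$,
$$
|\partial^{\beta'+\eta}a|\le C(2C)^{|\beta|+|\eta|}\beta!\,\eta!\,
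\Lambda^{-\omega\cdot(\beta'+\eta)}M .
$$
We also have
$\binom\gamma\eta\eta!\,(k+|\gamma|-|\eta|)!\le(k+|\gamma|)!$. By \eqref{dual}
and the induction hypothesis, $|\partial^\gamma q_k|$ is therefore at most the
right-hand side of \eqref{formalest} times
$$
\frac Cc\sum_{(\beta,\eta)\ne(0,0)}(2C/K)^{|\beta|+|\eta|}.
$$
This factor is less than $1$ when $K$ is large.
\end{proof}

\begin{lemma}\label{lempar}
Let $a\in\cA(M)$ be elliptic, and let $\kappa\ge1$ be an integer. Then there
are $(Q_n),(\widetilde Q_n)\in\bS_0(1/M)$ such that $(1-Q_n\wpr a)$ and
$(1-a\wpr\widetilde Q_n)$ belong to $\bS_\kappa(1)$.
\end{lemma}

\begin{proof}
Since $\overline{f\wpr g}=\bar g\wpr\bar f$, it suffices to construct $Q_n$.
Let $0\le\psi\in C_0^\infty((-1,1)^{2d})$ have integral $1$, and let
$\psi_n=n^{2d}\psi(n\,\cdot\,)$. Let $E=\{\max_j|X_j|\ge3\}$, and set
$$
\chi_n(X)=(1_E*\psi_n*\cdots*\psi_n)(\delta_{1/(Rn)}X),
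$$
with $n$ factors $\psi_n$. Then $\Lambda>Rn$ on the support of $\chi_n$, and
$\chi_n=1$ where $\Lambda>R_1n$, for some $R_1$ independent of $n$. If
$|\alpha|\le Ln$, we place at most $L$ derivatives on each factor and get
$|\partial^\alpha\chi_n|\le C^nn^{\omega'\cdot\alpha}$. Since
$\rho_n\le1+R_1$ on the support of $\nabla\chi_n$, it follows that
$(\chi_n)\in\bS_0(1)$.

Let $N=\kappa n$ and $Q_n=\chi_n\sum_{k<N}q_k$. Where $\Lambda>Rn$ we have
$\Lambda\ge n\rho_n/2$, and \eqref{formalest} gives
\begin{equation}\label{qk}
|\partial^\gamma q_k|\le C^nn^{\omega'\cdot\gamma}
\rho_n^{-k-\omega\cdot\gamma}M^{-1},\qquad k<N,\quad|\gamma|\le Ln .
\end{equation}
Hence $(Q_n)\in\bS_0(1/M)$. By Lemma \ref{lemcalc}\,(3), it remains to show
that
$$
E_n=1-\sum_{l<N}\{Q_n,a\}_l
$$
defines an element of $\bS_\kappa(1)$.

Parts (2) and (3) of that lemma show that $(E_n)\in\bS_0(1)$. This gives the
required estimate where $\Lambda\le R_1n$, because
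$\rho_n^{\kappa n}\le C^n$ there. Where $\Lambda>R_1n$, \eqref{recursion} gives
$$
E_n=-\sum_{k,l<N,\ k+l\ge N}\{q_k,a\}_l .
$$
By \eqref{qk}, Lemma \ref{lemconst}, \eqref{dual} and \eqref{fact}, each of
these at most $N^2$ terms satisfies
$$
|\partial^\alpha\{q_k,a\}_l|\le C^nn^{\omega'\cdot\alpha}
\rho_n^{-k-l-\omega\cdot\alpha},\qquad|\alpha|\le Ln .
$$
Since $k+l\ge\kappa n$, the result follows.
\end{proof}

\begin{lemma}\label{lemrem}
Let $M$ be a weight, and let $u$ satisfy \eqref{apriori}. There is an integer
$\kappa\ge1$, depending only on $d$, $\omega$, $k$ and $N_0$, such that if
$(r_n),(\widetilde r_n)\in\bS_\kappa(1)$, then
$v_n=r_n\wpr u\wpr\widetilde r_n$ is of class $C^n$ and
$$
|\partial^\alpha v_n|\le C^nn^{\omega'\cdot\alpha}
\rho_n^{-\omega\cdot\alpha}M,\qquad|\alpha|\le n .
$$
\end{lemma}

\begin{proof}
Fix an integer $L\ge1+1/\omega_0+N_0$, and let $\kappa=2k+L+d$. The Weyl
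symbol $h_k$ of $H^k$ is a polynomial in $\cA(\Lambda^{2k})$, and
$\Lambda^{2k}\le C^n\rho_n^{2kn}$. Hence $g_n=r_n\wpr h_k$ and
$\widetilde g_n=h_k\wpr\widetilde r_n$ define elements of $\bS_{L+d}(1)$, and
$$
\op^w(v_n)=\op^w(g_n)\,U\op^w(\widetilde g_n),\qquad\|U\|\le AM(0),
$$
where $U$ is the operator in \eqref{apriori}.

Let $Y_j=n^{-\omega_j}X_j$ and $\mathcal D_j=n^{-\omega_j'}\partial_j$. Left
and right Weyl multiplication by $Y_j$ are given by
$$
\mathcal L_j=Y_j\pm\tfrac i2\mathcal D_{j'},\qquad
\mathcal R_j=Y_j\mp\tfrac i2\mathcal D_{j'},
$$
with the upper signs for $j\le d$. Thus $Y_j=(\mathcal L_j+\mathcal R_j)/2$
and $\mathcal D_{j'}=\mp i(\mathcal L_j-\mathcal R_j)$. Let
$|\alpha|+|\beta|\le Ln$. Then $Y^\beta\mathcal D^\alpha v_n$ is a linear
combination, with coefficients of modulus at most $1$, of the Weyl symbols of
at most $2^{Ln}$ operators
\begin{equation}\label{words}
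\op^w(\mathcal Wg_n)\,U\op^w(\widetilde{\mathcal W}\widetilde g_n).
\end{equation}
Here $\mathcal W$ is a product of at most $Ln$ operators $\mathcal L_j$, and
$\widetilde{\mathcal W}$ is a product of at most $Ln$ operators $\mathcal R_j$.

Since $[\mathcal D_j,Y_j]=1/n$, induction on the number of factors gives
$$
\mathcal W=\sum_{|\gamma|+|\eta|\le Ln}w_{\gamma\eta}Y^\gamma\mathcal D^\eta,
\qquad\sum|w_{\gamma\eta}|\le(2+L)^{Ln}.
$$
We have $|Y_j|\le\rho_n(X)$ and $\Lambda(Y)\le\rho_n(X)\le2\Lambda(Y)$.
Therefore
$$
|\mathcal Wg_n(X)|\le C^n\rho_n(X)^{-dn}\le C^n\Lambda(Y)^{-d}.
$$
As $\sum\omega_j=d$, we have $\Lambda^{-d}\in L^2$ and $dX=n^d\,dY$. Hence
$\|\mathcal Wg_n\|_{L^2}\le C^n$, and the same holds for
$\widetilde{\mathcal W}\widetilde g_n$. By \eqref{trace} and \eqref{words},
$Y^\beta\mathcal D^\alpha v_n$ is continuous and bounded by $C^nM(0)$. It
follows that
$$
|\mathcal D^\alpha v_n|\le C^nM(0)\eabs Y^{-(L-1)n},\qquad|\alpha|\le n .
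$$
Finally, $\rho_n\le C\eabs Y^{1/\omega_0}$ and
$M(0)\le C_0n^{N_0}\eabs Y^{N_0}M(X)$. By the choice of $L$, the right-hand
side is at most $C^n\rho_n^{-n}M$, which gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propreg}]
Let $f_1=a_1\wpr u$ and $f_2=u\wpr a_2$, and let $\kappa$ be as in Lemma
\ref{lemrem}. By Lemma \ref{lempar},
$$
Q_n\wpr a_1=1-r_n,\qquad a_2\wpr\widetilde Q_n=1-\widetilde r_n,
$$
with $(Q_n)\in\bS_0(1/M_1)$, $(\widetilde Q_n)\in\bS_0(1/M_2)$ and
$(r_n),(\widetilde r_n)\in\bS_\kappa(1)$. Then
$u=Q_n\wpr f_1+r_n\wpr u$ and
$u=f_2\wpr\widetilde Q_n+u\wpr\widetilde r_n$. Inserting the second identity
in the first one, we get
$$
u=Q_n\wpr f_1+r_n\wpr f_2\wpr\widetilde Q_n+r_n\wpr u\wpr\widetilde r_n
$$
for every $n$. The first two terms define elements of $\bS_0(M)$, by Lemma
\ref{lemcalc}, and the last one is estimated in Lemma \ref{lemrem}. Hence $u$
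is smooth and satisfies \eqref{seq} with $\kappa=0$ and $L=1$. By Lemma
\ref{lemconst}, $u\in\cA(M)$. The constants in all the lemmas depend only on
the quantities listed in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmupper}]
By Proposition \ref{propcalc} we may assume that $t=1/2$. The Weyl symbol $b$
of the inverse satisfies $a\wpr b=b\wpr a=1$. If $a$ is elliptic, then
$b\in\cA(1/M)$ by Proposition \ref{propreg}. Conversely, if $b\in\cA(1/M)$,
then $ab=1+O(1/\Lambda)$ by Proposition \ref{propcalc}, and \eqref{ell}
follows.
\end{proof}

The next result extends the estimates in \cite{DK,Th} for the resolvent and
the powers of $H$, apart from the values of the constants.

\begin{cor}\label{corpowers}
Let $m>0$, and let $a\in\cA(\Lambda^m)$ be real and satisfy $a\ge c\Lambda^m$
outside a compact set. Let $P\ge c>0$ be a self-adjoint realization of
$\op^w(a)$ in $L^2$, and let $t\in\R$. Then the $t$-symbol of
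$(P+\lambda)^{-1}$ belongs to $\cA((\Lambda^m+\lambda)^{-1})$, uniformly in
$\lambda\ge0$. For every $z\in\C$, the $t$-symbol of $P^z$ belongs to
$\cA(\Lambda^{m\operatorname{Re}z})$.
\end{cor}

\begin{proof}
The weight $M_\lambda=\Lambda^m+\lambda$ and the symbol $a+\lambda$ satisfy
\eqref{weight}--\eqref{ell} uniformly in $\lambda$, and
$\|(P+\lambda)^{-1}\|\le C/M_\lambda(0)$. The first assertion follows from
Propositions \ref{propreg} and \ref{propcalc}. If
$-1<\operatorname{Re}z<0$, the second one follows from
$$
P^z=-\frac{\sin\pi z}\pi\int_0^\infty\lambda^z(P+\lambda)^{-1}\,d\lambda,
\qquad
\int_0^\infty\frac{\lambda^{\operatorname{Re}z}\,d\lambda}{\Lambda^m+\lambda}
=C_z\Lambda^{m\operatorname{Re}z}.
$$
Any other power is a product of such powers and of copies of $P$.
\end{proof}

\begin{rem}
Invertibility is not essential. Let $a\in\cA(M)$ be elliptic, and assume that
the maximal realization $P$ of $\op^w(a)$ in $L^2$ has closed range. Let
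$\Pi_1$ and $\Pi_2$ be the orthogonal projections on the kernel and on the
orthogonal complement of the range. Their Weyl symbols satisfy
$a\wpr\pi_1=\pi_1\wpr\bar a=0$ and $\bar a\wpr\pi_2=\pi_2\wpr a=0$, so they
belong to $\cA(1)$ by Proposition \ref{propreg}. The generalized inverse $B$
satisfies $BP=I-\Pi_1$ and $PB=I-\Pi_2$. By the same proposition, its symbol
belongs to $\cA(1/M)$.
\end{rem}

\section{Lower bounds for the inverse of a differential operator}\label{sec3}

In this section we show that, for differential operators, Theorem
\ref{thmupper} is optimal for every multi-index and every $s$.

\begin{thm}\label{thmlower}
Let $m>0$ and $t\in\R$, let $p$ satisfy \eqref{poly}, and assume that
$\op_t(p)$ is invertible. Let $b$ be the $t$-symbol of the inverse, and set
$$
N_\alpha(s)=\sup_X\Lambda(X)^{m+s\,\omega\cdot\alpha}|\partial^\alpha b(X)|.
$$
Then there are constants $c,C>0$ such that
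$$
c^{|\alpha|+1}[\alpha]_s\le N_\alpha(s)\le C^{|\alpha|+1}[\alpha]_s,
\qquad\alpha\in\N^{2d},\quad s\in[0,1].
$$
If $s>1$ and $\alpha\ne0$, then $N_\alpha(s)=\infty$.
\end{thm}

The upper bound is contained in Theorem \ref{thmupper}. We record two
consequences of it. For $\theta,\varepsilon>0$ and $z\ge0$, the inequality
$y^k/k!\le e^y$ gives
\begin{equation}\label{series}
\sum_{k=0}^\infty\frac{z^k}{k!^\theta}\le
C_\varepsilon\exp\big(\theta((1+\varepsilon)z)^{1/\theta}\big).
\end{equation}
Hence, by the bound for $s=0$ and Taylor's formula, $b$ extends to an entire
function on $\C^{2d}$, with
\begin{equation}\label{growth}
F(Y):=\log\sup_{X\in\R^{2d}}|b(X+iY)|\le C\Lambda(Y),\qquad Y\in\R^{2d}.
\end{equation}
The function $F$ is convex, by the three lines theorem. Secondly, the
composition formula for $t$-symbols (cf. \cite[Section 23]{Sh}) is a finite
sum when one factor is a polynomial, and gives
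\begin{equation}\label{equation}
pb+\sum_{\beta\ne0}c_{\beta,t}\,\partial^\beta p\;\partial^{\beta'}b=1
\end{equation}
for some constants $c_{\beta,t}$. This holds on $\C^{2d}$, by analytic
continuation. On $\R^{2d}$ it shows that $pb=1+O(1/\Lambda)$.

We first consider derivatives in one variable. Let $e_1,\dots,e_{2d}$ be the
standard basis.

\begin{prop}\label{proponevar}
There is a constant $c>0$ such that
$\|\partial_j^nb\|_{L^\infty}\ge c^nn^{\omega_j'n}$ for all $j$ and all large
$n$.
\end{prop}

\begin{proof}
To simplify the notation we take $j=1$. For $0<\varepsilon\le1$ and
$\lambda\ge1$, let $\mathcal M(\lambda)$ be the maximum of $|b|$ on the
polydisc
$$
\Omega_\lambda=\{Z\in\C^{2d}\,;\,|Z_1|\le\lambda^{\omega_1},\
|Z_i|\le(\varepsilon\lambda)^{\omega_i}\text{ for }i\ne1\}.
$$
The maximum is attained at a point $Z$ of the distinguished boundary.

Ellipticity on the $X_1$-axis shows that $p$ contains the monomial
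$Z_1^{m/\omega_1}$. On $\Omega_\lambda$, every other monomial in $p$ is
$O(\varepsilon^{\omega_0}\lambda^m)$ or $o(\lambda^m)$. Hence
$|p(Z)|\ge c_0\lambda^m$ for small $\varepsilon$ and large $\lambda$, with
$c_0>0$ independent of $\varepsilon$. Moreover,
$|\partial^\beta p(Z)|\le C\lambda^{m-\omega\cdot\beta}$.

Let $K\ge1$ and $T=K\varepsilon^{\omega_0-1}$. Since
$\omega_0\le\omega_i\le1-\omega_0$, we have for $\lambda\ge T$
$$
\varepsilon^{\omega_i}\big((\lambda+T)^{\omega_i}-\lambda^{\omega_i}\big)
\ge\tfrac12\omega_0K\lambda^{-\omega_i'}.
$$
So $\Omega_{\lambda+T}$ contains the polydisc with centre $Z$ and radii
$\frac12\omega_0K\lambda^{-\omega_i'}$, and Cauchy's inequalities give
$$
|\partial^{\beta'}b(Z)|\le C_\beta K^{-|\beta|}\lambda^{\omega\cdot\beta}
\mathcal M(\lambda+T).
$$
Inserting these estimates in \eqref{equation}, we get
$$
c_0\lambda^m\mathcal M(\lambda)\le1+C_1K^{-1}\lambda^m\mathcal M(\lambda+T),
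$$
where $C_1$ is independent of $\varepsilon$, $K$ and $\lambda$. Fix
$K\ge6C_1/c_0$. Since $m>0$ and $\mathcal M(\lambda)\ge\mathcal M(1)>0$, it
follows that $\mathcal M(\lambda+T)\ge3\mathcal M(\lambda)$ for large
$\lambda$. Consequently,
\begin{equation}\label{Mlower}
\log\mathcal M(\lambda)\ge\lambda/T=\varepsilon^{1-\omega_0}\lambda/K
\quad\text{for large }\lambda .
\end{equation}

Next we show that this growth comes from the first variable. If
$X+iY\in\Omega_\lambda$, then the convexity of $F$ and \eqref{growth} give
$$
F(Y)\le\tfrac12F(2Y_1e_1)+\tfrac12F(2Y-2Y_1e_1)
\le\tfrac12F(2Y_1e_1)+C_2(1+\varepsilon\lambda),
$$
with $C_2$ independent of $\varepsilon$. We now fix $\varepsilon$ so small
that, in addition, $C_2\varepsilon<\varepsilon^{1-\omega_0}/(2K)$. Let
$B_k=\|\partial_1^kb\|_{L^\infty}$. By \eqref{Mlower} and Taylor's formula,
there is a $c_1>0$ such that
\begin{equation}\label{sumlower}
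\sum_{k=0}^\infty\frac{B_k}{k!}(2\lambda^{\omega_1})^k\ge e^{c_1\lambda}
\quad\text{for large }\lambda .
\end{equation}

We take $\lambda=\eta n$. By the upper bound, the term of index $k\ge1$ is at
most $C(2C(e\lambda/k)^{\omega_1})^k$. For a small fixed $\eta>0$, the terms
with $k>n$ thus have a sum which is bounded independently of $n$. For $k\le n$
we use the Landau-Kolmogorov inequality \cite{Ko} on lines parallel to $e_1$.
It gives $B_k\le2B_0\mu^k$, where $\mu=(B_n/B_0)^{1/n}$. Hence
\eqref{sumlower} implies
$$
2B_0\exp\big(2\mu(\eta n)^{\omega_1}\big)+C\ge e^{c_1\eta n}.
$$
It follows that $\mu\ge cn^{1-\omega_1}$ for large $n$, which is the
assertion.
\end{proof}

To pass to mixed derivatives we integrate from infinity.

\begin{lemma}\label{lemint}
There is a constant $C$ such that, for $0\ne\gamma\le\alpha$ and $\mu\ge0$,
$$
\sup\Lambda^{m+\mu}|\partial^{\alpha-\gamma}b|\le
\frac{C\,2^{|\gamma|}}{\gamma!}\,
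\sup\Lambda^{m+\mu+\omega\cdot\gamma}|\partial^\alpha b| .
$$
\end{lemma}

\begin{proof}
Let $I=\{i\,;\,\gamma_i>0\}$. For $u\in\R_+^I$, let $X^u$ be obtained from $X$
by moving each coordinate $X_i$, $i\in I$, a distance $u_i$ away from $0$. All
derivatives of $b$ vanish at infinity, so repeated integration gives
$$
|\partial^{\alpha-\gamma}b(X)|\le\int_{\R_+^I}\prod_{i\in I}
\frac{u_i^{\gamma_i-1}}{(\gamma_i-1)!}\,|\partial^\alpha b(X^u)|\,du .
$$
We have $\Lambda(X^u)\ge\Lambda(X)+\sum u_i^{1/\omega_i}$, and in particular
$u_i\le\Lambda(X^u)^{\omega_i}$. The result follows from
$\gamma_i\le2^{\gamma_i}$ and
$$
\int_{\R_+^I}\Big(\Lambda(X)+\sum_{i\in I}u_i^{1/\omega_i}\Big)
^{-m-\sum_{i\in I}\omega_i}du=C_I\Lambda(X)^{-m}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
Let $\alpha\ne0$. If $N_\alpha(s)<\infty$ for some $s>1$, then Lemma
\ref{lemint} with $\gamma=\alpha$ gives $b=o(\Lambda^{-m})$. This contradicts
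$pb=1+O(1/\Lambda)$. The same lemma shows that $\partial^\alpha b$ does not
vanish identically. Since $N_\alpha(s)\ge N_\alpha(0)>0$ for $s\ge0$, it
suffices to prove the lower bound when $n=|\alpha|$ is large.

Choose $j$ with $\alpha_j\ge n/(2d)$, and set
$$
k=\lfloor\alpha_j/2\rfloor,\qquad\gamma=\alpha-ke_j,\qquad
s_0=\frac{\omega\cdot\gamma}{\omega\cdot\alpha}.
$$
Then $\gamma_j\ge k\ge n/(5d)$, so that $\vartheta\le s_0\le1-\vartheta$ with
$\vartheta=\omega_0/(5d)$. By Lemma \ref{lemint} with $\mu=0$, Proposition
\ref{proponevar} and \eqref{fact},
$$
N_\alpha(s_0)\ge C^{-n}\gamma!\,\|\partial_j^kb\|_{L^\infty}
\ge c^nn^{|\gamma|+\omega_j'k}
=c^nn^{\omega'\cdot\alpha+s_0\,\omega\cdot\alpha}.
$$

Let $G(s)=N_\alpha(s)\,n^{-\omega'\cdot\alpha-s\,\omega\cdot\alpha}$. Then
$G(s_0)\ge c^n$, and $G\le C^n$ on $[0,1]$ by the upper bound. The function
$\log G$ is convex, being a supremum of affine functions. For any
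$s\in[0,1]$ we may write $s_0=\theta s+(1-\theta)s_1$, with $s_1\in\{0,1\}$ and
$\vartheta\le\theta\le1$. Hence $c^n\le G(s)^\theta C^n$, and $G(s)\ge c_2^n$
for some $c_2>0$ independent of $s$ and $\alpha$. In view of \eqref{compare},
this is the lower bound.
\end{proof}

\section{Explicit constants for the inverse of the harmonic
oscillator}\label{sec4}

In this section we determine the best constant in \eqref{CRTest}. With the
convention $0^0=1$, let
$$
h_d(s)=\sqrt2\,(2ds)^{s/2},\qquad0\le s\le1 .
$$

\begin{thm}\label{thmconst}
There is a constant $C_d$ such that the Weyl symbol $b_d$ of $H^{-1}$ satisfies
$$
|\partial^\alpha b_d(X)|\le C_d(1+s|\alpha|)\,h_d(s)^{|\alpha|}
\alpha!^{(1+s)/2}\eabs X^{-2-s|\alpha|}
$$
for all $\alpha\in\N^{2d}$ and $s\in[0,1]$. Conversely, let $s\in[0,1]$ and
$A,h>0$ be such that
\begin{equation}\label{withh}
|\partial^\alpha b_d(X)|\le Ah^{|\alpha|}\alpha!^{(1+s)/2}
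\eabs X^{-2-s|\alpha|}
\end{equation}
for all $\alpha$ and $X$. Then $h\ge h_d(s)$.
\end{thm}

\begin{proof}
We use the following consequence of Mehler's formula (cf. \cite{DK,Th}):
\begin{equation}\label{mehler}
b_d(X)=\int_0^1(1-u^2)^{d/2-1}e^{-u|X|^2}\,du .
\end{equation}
For the upper bound we follow \cite{Th} and keep track of the constants. The
Hermite polynomials satisfy $|H_k(y)|e^{-y^2/2}\le(2^kk!)^{1/2}$
(cf. \cite{In}). With $n=|\alpha|$ and $\mu=1+sn/2$ we have
$u^{n/2}\le u^{\mu-1}$ on $[0,1]$, and therefore
$$
|\partial^\alpha b_d(X)|\le(e\,2^n\alpha!)^{1/2}
\int_0^1(1-u^2)^{d/2-1}u^{\mu-1}e^{-u\eabs X^2/2}\,du .
$$
The integral over $[0,1/2]$ is at most $C\,2^\mu\Gamma(\mu)\eabs X^{-2\mu}$,
and $\Gamma(\mu)\le C(\mu/e)^\mu$. On $[1/2,1]$ we use
$u^\mu e^{-u\eabs X^2/2}\le(2\mu/e)^\mu\eabs X^{-2\mu}$. Since
$(n/e)^n\le n!\le(2d)^n\alpha!$, we have
$$
(2\mu/e)^\mu\le(2+sn)(sn/e)^{sn/2}\le(2+sn)(2ds)^{sn/2}\alpha!^{s/2},
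$$
and the upper bound follows.

Now assume that \eqref{withh} holds with $s<1$, and let $\theta=(1-s)/2$. For
$r>0$, let $X\in\R^{2d}$ and $W\in\C^{2d}$ have the coordinates
$$
X_j=r\sqrt{2s},\qquad W_j=r\big(-\sqrt{s/2}+i\sqrt{1-s/2}\,\big).
$$
Then $|W_j|=r$ and $|X|^2=4dsr^2$. As $r$ varies,
$\zeta=-\sum_j(X_j+W_j)^2$ runs through a fixed ray, and
$\operatorname{Re}\zeta=4d\theta r^2>0$. By \eqref{mehler} and Watson's lemma,
$$
b_d(X+W)=e^\zeta\int_0^1(v(2-v))^{d/2-1}e^{-v\zeta}\,dv
\sim2^{d/2-1}\Gamma(d/2)\,\zeta^{-d/2}e^\zeta
$$
as $r\to\infty$. Hence $r^{-2}\log|b_d(X+W)|\to4d\theta$.

On the other hand, Taylor's formula and \eqref{withh} give
$$
|b_d(X+W)|\le A\Big(\sum_{k=0}^\infty\frac{z^k}{k!^\theta}\Big)^{2d},\qquad
z=h(4ds)^{-s/2}r^{2\theta}.
$$
We apply \eqref{series}, and let $r\to\infty$ and then $\varepsilon\to0$. This
gives $4d\theta\le2d\theta\,(h(4ds)^{-s/2})^{1/\theta}$, that is,
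$h\ge2^\theta(4ds)^{s/2}=h_d(s)$.

Finally, assume that \eqref{withh} holds for $s=1$. Taking geometric means
with the upper bound for $s=0$, we obtain \eqref{withh} for each $s\in(0,1)$,
with $h^s2^{(1-s)/2}$ in place of $h$. Hence $h^s2^{(1-s)/2}\ge h_d(s)$, and
letting $s\to1$ gives $h\ge h_d(1)$. The proof is complete.
\end{proof}

\end{document}
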